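\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\adapt}{\mathrm{ADAPT}}
\newcommand{\skadpt}{\mathrm{SKIP}}
\newcommand{\stadpt}{\mathrm{STOP}}
\newcommand{\nonadpt}{\mathrm{NON\_ADAPT}}
\newcommand{\batch}{\mathrm{BATCH}}

\title{Pandora's Knapsack via a Greedy Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Pandora's Knapsack}, a policy pays for an item before learning its
size, and earns the item's value only if it fits. Barak, Berlin, Cohen, Eden,
Porat, and Talgam-Cohen proved that one can efficiently find a fixed order with
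skipping thresholds that earns a constant fraction of the fully-adaptive
optimum. Their proof rounds a time-indexed linear program, and uses a second
linear program to reach polynomial time.

We prove this theorem with a single greedy pass over deadlines and two short
charging lemmas. There is no linear program and no randomization, and the
approximation ratio improves from $32$ to $6$. The same two lemmas give the
tight bound for policies that can only stop. With short arguments for batch
policies and for the lower bounds, we obtain a self-contained proof of their
entire adaptivity hierarchy.
\end{abstract}

\section{Introduction}

\paragraph{Scheduling with Upfront Costs.}
A laboratory has booked an instrument for one night. Every experiment uses up an
expensive sample, runs for a random time, and is worthless if it is unfinished
in the morning. An experiment that is profitable at dusk may therefore be a
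losing bet at midnight. The best plan is in general a huge decision tree. The
laboratory would prefer to hand the night operator a list, with a latest
starting time next to each experiment.

\paragraph{Skipping is Enough.}
Barak et al.~\cite{BBC} model this situation as Pandora's Knapsack, an extension
of the stochastic knapsack problem of Dean, Goemans, and Vondr\'ak~\cite{DGV}.
Their central theorem~\cite[Theorem~5.1]{BBC} says that such a list loses only a
constant factor, and can be found in polynomial time. It tops a hierarchy in
which every weaker policy class loses a factor that grows with $\alpha$, the
worst ratio of cost to expected profit.

\paragraph{How Much Machinery is Needed.}
The proof in~\cite{BBC} bounds the optimum by a time-indexed LP, samples items
and starting times from a scaled solution, and bounds the probability of
starting late. That LP has pseudo-polynomial size, so a compact LP is also
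introduced, and solutions are converted between the two in both directions. We
show that the list can instead be written down directly, from its last entry to
its first.

\subsection{Our Results}

Our main contribution is a new proof of the skipping theorem
(Theorem~\ref{thm:skip}). It holds at full strength: items have multiple
choices, sizes are given in binary, and the policy lists each item at most once.
We also prove the other five bounds of the hierarchy in~\cite[Figure~1]{BBC}.
The table compares the polynomial-time approximation ratios. All of our
algorithms are deterministic.

\begin{center}
\begin{tabular}{llll}
\toprule
Policy class & Ratio in~\cite{BBC} & Ratio here & Gap to the next class\\
\midrule
Batch & $18(1+\alpha)$ & $14(1+\alpha)$ (Thm.~\ref{thm:batch})
 & $\Omega(\alpha)$ (Thm.~\ref{thm:lb1})\\
Non-adaptive & as for batch & as for batch
 & $\Omega(\alpha)$ (Thm.~\ref{thm:lb2})\\
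Stopping & $72\sqrt{1+\alpha}$
 & $9\lceil\sqrt{2+\alpha}\,\rceil$ (Thm.~\ref{thm:stop})
 & $\Omega(\sqrt\alpha)$ (Thm.~\ref{thm:lb3})\\
Skipping & $32$ & $6$ (Thm.~\ref{thm:skip}) & constant\\
\bottomrule
\end{tabular}
\end{center}

We do not revisit the separate results of~\cite{BBC} on moment information,
Pandora's box, and contracts.

\subsection{Our Techniques}

\paragraph{Lower Bounds.}
The instances are those of~\cite{BBC} with adjusted parameters. Only the
analyses are new; they mostly count outcomes in expectation.

\paragraph{Upper Bounds.}
We scan the possible deadlines from latest to earliest. The \emph{credit} of an
item at a deadline is its expected utility there, less a charge for the delay it
causes to the entries already recorded. We record the item if this more than
doubles its previous credit. The sum $G$ of the final credits is then compared
with both policies. Our policy earns at least $G$, because the credit of a
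skipped entry is covered by the charges on the entries that delayed it. No
policy earns more than $6G$, because no run can delay a deadline by much, and
doubling makes the outdated credits a geometric series.

\subsection{Related Work}

\paragraph{LP-based approach.}
The closest work is~\cite{BBC}, and we know of no other proof of its skipping
theorem. It builds on the algorithm of Gupta, Krishnaswamy, Molinaro, and
Ravi~\cite{GKMR} for stochastic knapsack with correlated rewards. For that
problem Ma~\cite{Ma} obtains ratio $2+\epsilon$ with unary sizes, again from a
time-indexed LP. We keep the deadline policies of~\cite{GKMR,BBC} and the
truncation inequality of~\cite{DGV,GKMR}, which we reprove as
Lemma~\ref{lem:budget}. From~\cite{BBC} we also take the rule of stopping at half
capacity, the estimates of the loss from a late start and from an overflowing
batch, and the fallback to a single item. Barak and Talgam-Cohen~\cite{BT} study
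a different restriction, on the number of times a policy observes the knapsack.

\paragraph{Local ratio and pricing.}
Sweeping through time, stacking residual profits, and reading the stack in
reverse is the local-ratio method for deterministic interval scheduling, due to
Berman and DasGupta~\cite{BD} and Bar-Noy et al.~\cite{BBFNS}. Replacing an entry
only after a constant-factor improvement is familiar from scheduling~\cite{BGNS}
and streaming matching~\cite{FKMSZ}, and Paz and Schwartzman~\cite{PS} combine
such a rule with local ratio. Our contribution is to make these ideas work
against an adaptive policy with random sizes. The price in our batch policy is
chosen like the threshold in Samuel-Cahn's prophet inequality~\cite{SC}.

\section{Model: The Pandora's Knapsack Problem}\label{sec:model}

There are $n$ items with $m$ choices each, and a knapsack of capacity $1$. An
item-choice \emph{pair} $a=(i,j)$ has value $v_a=v_i\ge0$, cost $p_a\ge0$, and a
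random size $s_a\ge0$. Sizes are independent across items. Distributions are
given as lists of rational sizes and probabilities; a remark in
Section~\ref{sec:skip} removes this assumption.

A policy attempts pairs one at a time, at most one per item. The \emph{load} is
the total size of the earlier attempts. An attempt $(a,t)$, of pair $a$ at load
$t$, costs $p_a$ and reveals $s_a$. If $t+s_a\le1$ it earns $v_a$. Otherwise it
\emph{overflows} and the run ends. Its expected utility is
\[
 w_a(t):=v_a\Pr[s_a\le1-t]-p_a,
\]
which is non-increasing in $t$. A size is independent of the decision to attempt
it. So in an expected sum over attempts, each term may be replaced by its mean
over the new size. We call this \emph{averaging}. For example, the expected
utility of a policy is $\E\sum_{(a,t)}w_a(t)$, summed over its attempts.

\paragraph{Return-on-Investment.}
Pairs with $w_a(0)\le0$ are never useful. We discard them and assume that some
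pair remains. Let $w_{\max}:=\max_aw_a(0)$, the utility of attempting the best
pair alone. The \emph{inverse ROI} is $\alpha:=\max_ap_a/w_a(0)$.

\paragraph{Adaptivity Hierarchy.}
A \emph{fully-adaptive} policy is unrestricted. Each of the other classes fixes
in advance a list of pairs of distinct items.
\begin{itemize}
\item A \emph{batch} policy pays for the whole list, and earns the values only
if the whole list fits.
\item A \emph{non-adaptive} policy attempts the pairs in order until the list
ends or one overflows.
\item A \emph{stopping-adaptive} policy may also halt, depending on the load.
\item A \emph{skipping-adaptive} policy gives each listed pair a \emph{deadline}
$d\in[0,1]$, and attempts it exactly when the load at its turn is at most $d$.
(The skipping threshold of~\cite{BBC} is $1-d$.)
\end{itemize}
The optimal expected utilities are denoted by $\adapt$, $\batch$, $\nonadpt$,
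$\stadpt$, and $\skadpt$.

\section{Roadmap}

Section~\ref{sec:lower} separates the policy classes, and
Section~\ref{sec:upper} gives the algorithms. The whole proof of the skipping
theorem is in Section~\ref{sec:skip}, which can be read next.

\section{Tight Lower Bounds on Simple Policies}\label{sec:lower}

Fix $\alpha\ge15$. (For smaller $\alpha$ the asymptotic bounds are trivial: take
one item of size $0$, value $1+\alpha$, and cost $\alpha$.) Every instance below
has one choice per item and inverse ROI exactly $\alpha$.

\subsection{Batch vs.\ Non-Adaptive Policies}

\begin{theorem}\label{thm:lb1}
Some instance has $\nonadpt/\batch\ge(1+\alpha)/2$.
\end{theorem}

\begin{proof}
Let $q=1/(1+\alpha)$. Take $n$ items of cost $\alpha$ and value
$(1+\alpha)/(1-q)$, with size $2$ with probability $q$ and size $0$ otherwise.
Then $w_a(0)=1$. A batch of $k$ items earns $k[(1+\alpha)(1-q)^{k-1}-\alpha]$,
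which is $1$ for $k=1$ and at most $0$ for $k\ge2$. Attempting all items in turn
earns $\sum_{r=0}^{n-1}(1-q)^r$, which is at least $1/(2q)$ for large $n$.
\end{proof}

\subsection{Non-Adaptive vs.\ Stopping-Adaptive Policies}

\begin{theorem}\label{thm:lb2}
Some instance has $\stadpt/\nonadpt\ge(1+\alpha)/4$.
\end{theorem}

\begin{proof}
Let $q=2/(1+\alpha)$ and $x_i=3^{i-n-1}$. Item $i\in[n]$ has cost $\alpha$ and
value $1+\alpha$. Its size is $1-x_i/2$ (\emph{large}) with probability $q$, and
$x_i$ otherwise.

Attempt the items in increasing order and halt after the first large outcome,
that is, once the load exceeds $1/2$. Since $\sum_{j<i}x_j<x_i/2$, nothing
overflows. This earns $\sum_{r=0}^{n-1}(1-q)^r\ge1/(2q)$ for large $n$.

Now fix a non-adaptive list, with highest index $i^*$. Let $N$ count the
attempts of items other than $i^*$, and let $X$ count the large outcomes among
them. Two large sizes do not fit together, so $X\le2$. A large item $i<i^*$ does
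not fit together with $i^*$, so $X\ge1$ forces the run to end in an overflow. By
averaging, $q\E N=\E X\le2\Pr[\text{overflow}]$. The utility is the number of
attempts, less $1+\alpha$ if there is an overflow. Its expectation is thus at
most $1+\E N-(1+\alpha)\Pr[\text{overflow}]\le1$.
\end{proof}

\subsection{Stopping-Adaptive vs.\ Skipping-Adaptive Policies}

\begin{theorem}\label{thm:lb3}
Some instance has $\skadpt/\stadpt\ge k/20$, where
$k=\lfloor\sqrt{1+\alpha}/2\rfloor$.
\end{theorem}

\begin{proof}
Note that $k\ge2$. Choose $M$ with $k(1-1/k)^M\le1/4$, and let $x_i=3^{i-k-1}$.
There are $M$ items of each type $i\in[k]$, with cost $\alpha k$, value
$v=(1+\alpha)k\ge4k^3$, and the following sizes.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & moderate & large & full & dust\\
\midrule
Size & $x_i$ & $1-x_i/2$ & $1$ & $x_1/(2kM)$\\
Probability & $1/k$ & $1/k^2$ & $(k-1)/v$ & the rest\\
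\bottomrule
\end{tabular}
\end{center}
An item $a$ of type $i$ has $w_a(0)=k$, and $w_a(t)=1$ for $0<t\le x_i/2$. If
$t>x_i/2$ we call the attempt \emph{late}; then $w_a(t)\le1-v/k^2\le1-4k$. For
either policy below, let $N$ be its number of attempts.

\emph{Skipping.} List the types in increasing order, with deadline $x_i/2$ for
type $i$. No attempt is late, so the policy earns at least $\E N$. All the dust
and one moderate size of each type below $i$ add up to at most
$x_1/2+\sum_{j<i}x_j=x_i/2$. Hence, until a large or full outcome occurs, the
policy attempts each type up to its first moderate outcome and skips the rest of
that type. Draw all sizes in advance. With probability at least $3/4$ every type
has a moderate item, and then the run sees either $k$ moderate outcomes or a
large or full one. By averaging,
\[
 \tfrac34\le\E\bigl[\#\text{moderate}/k+\#\text{large}+\#\text{full}\bigr]
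 \le3\E N/k^2 .
\]
So $\skadpt\ge k^2/4$.

\emph{Stopping.} Cut the list into windows of $2k$ consecutive positions, the
last possibly shorter. Call a window \emph{spoiled} if it is the last one, or if
one of its moderate items is followed, within the window, by an item of the same
type. Among $2k$ positions at least $k$ are followed by their own type. So a
window is spoiled with probability at least $1-(1-1/k)^k\ge1/2$, independently
of whether the policy enters it. The policy enters at least $N/(2k)$ windows, so
the number $Z$ of spoiled windows it enters satisfies $\E Z\ge\E N/(4k)$. Every
entered window but the final one is attempted in full, and if spoiled it
contains a late attempt. Thus at least $Z-1$ attempts are late. Only the first
attempt has load $0$, so the expected utility is at most
$k+\E N-4k(\E Z-1)\le5k$.
\end{proof}

\section{Tight Upper Bounds via a Greedy Sweep}\label{sec:upper}

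\subsection{\texorpdfstring{$O(1)$}{O(1)} Skipping-Adaptive Policy}
\label{sec:skip}

\begin{theorem}\label{thm:skip}
A deterministic polynomial-time algorithm computes a skipping-adaptive policy
with expected utility at least $\adapt/6$.
\end{theorem}

We measure the delay that a size $s$ causes to a deadline $e$ by the fraction of
$[0,e]$ that it fills:
\[
 \phi(s,e):=\min\{s/e,1\},\qquad \mu_a(e):=\E\phi(s_a,e),
\]
with $\phi(s,0):=\ind[s>0]$. The function $\phi$ is subadditive in $s$, and
equals $1$ whenever $s>e$.

\begin{lemma}\label{lem:budget}
For every policy and every $e\in[0,1]$, we have
$\E\sum_{(a,t):\,t\le e}\mu_a(e)\le2$.
\end{lemma}

\begin{proof}
Among the attempts made at load at most $e$, all but the last have total size at
most $e$. They contribute at most $1$ to $\sum\phi(s_a,e)$, and so does the
last. Now apply averaging.
\end{proof}

The \emph{candidates} are the couples $(a,1-s)$, where $a$ is a pair and $s\le1$
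is in the support of $s_a$. For $t\in[0,1]$, taking the largest such $s\le1-t$
shows that
\begin{equation}\label{eq:cand}
 \text{if $w_a(t)>0$, then some candidate $(a,d)$ has $d\ge t$ and
 $w_a(d)=w_a(t)$.}
\end{equation}
The algorithm has an integer parameter $K\ge1$ and a parameter $\theta\ge0$, so
that we can reuse it in Section~\ref{sec:stop}. For Theorem~\ref{thm:skip}, read
$K=1$ and $\theta=0$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Sweep}$(K,\theta)$}
$H\gets\emptyset$, and $\gamma_i\gets0$ for every item $i$\;
\ForEach{candidate $(a,d)$, with $a=(i,j)$, in non-increasing order of $d$}{
 $g\gets w_a(d)-K\sum_{(b,e,h)\in H}h\,\mu_a(e)$\;
 \lIf{$g>2\gamma_i+\theta\mu_a(1)$}{add the record $(a,d,g)$ to $H$ and set
 $\gamma_i\gets g$}
}
\Return the newest record of each recorded item, listed from newest to oldest\;
\end{algorithm}

Denote the returned list by $(a_1,d_1,g_1),\dots,(a_\ell,d_\ell,g_\ell)$, and its
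total \emph{credit} by $G:=\sum_rg_r=\sum_i\gamma_i$. From now on, $H$ and
$\gamma_i$ have their final values. We first bound the optimum in terms of $G$.

\begin{lemma}\label{lem:opt}
$\adapt\le(4K+2)G+2\theta$.
\end{lemma}

\begin{proof}
We claim that for every pair $a=(i,j)$ and every $t\in[0,1]$,
\begin{equation}\label{eq:cover}
 w_a(t)\le2\gamma_i+\theta\mu_a(1)+K\sum_{(b,e,h)\in H:\ e\ge t}h\,\mu_a(e).
\end{equation}
All credits are positive, so we may assume $w_a(t)>0$. Consider the step that
examines the candidate $(a,d)$ given by~\eqref{eq:cand}. Every record present at
that step has $e\ge d\ge t$. The number $g$ computed there is at most
$2\gamma_i+\theta\mu_a(1)$, whether or not it is recorded, because $\gamma_i$
never decreases. This proves~\eqref{eq:cover}.

Sum~\eqref{eq:cover} over the attempts of any policy and take expectations. Each
item is attempted at most once, so Lemma~\ref{lem:budget} bounds the expected
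utility by $2G+2\theta+2K\sum_{(b,e,h)\in H}h$. The credits of item $i$ at least
double from one record to the next, so they sum to at most $2\gamma_i$. Hence
$\sum_{(b,e,h)\in H}h\le2G$.
\end{proof}

Next, consider any policy that goes through the returned list in order and
attempts some of its pairs. Let $A_r$ indicate that it attempts $a_r$, and let
$L_r:=\sum_{q<r}A_qs_{a_q}$ be the load at the turn of $a_r$.

\begin{lemma}\label{lem:pay}
$\E\sum_rA_r\,w_{a_r}(d_r)\ge\sum_rg_r\,\E[A_r+K\phi(L_r,d_r)]$.
\end{lemma}

\begin{proof}
When record $q$ was created, all records $r>q$ were already in $H$. Therefore
\[
 w_{a_q}(d_q)\ge g_q+K\sum_{r>q}g_r\,\mu_{a_q}(d_r).
\]
Multiply by $A_q$, sum over $q$, and take expectations. By averaging and
subadditivity, the coefficient of $Kg_r$ is
$\E\sum_{q<r}A_q\,\phi(s_{a_q},d_r)\ge\E\phi(L_r,d_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skip}]
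Run \textsc{Sweep}$(1,0)$, and attempt $a_r$ exactly when $L_r\le d_r$. This is a
skipping-adaptive policy: the items are distinct, and nothing is attempted after
an overflow because $d_r\le1$. An attempted pair has
$w_{a_r}(L_r)\ge w_{a_r}(d_r)$, and any other pair has $\phi(L_r,d_r)=1$. By
Lemma~\ref{lem:pay} the expected utility is at least $G$. By
Lemma~\ref{lem:opt}, $\adapt\le6G$.

The number of arithmetic operations is quadratic in the total support size. Bit
lengths stay polynomial: if $Q$ is a common denominator of the coefficients
$w_a(d)$ and $\mu_a(e)$ at candidate deadlines, then the $r$th credit created
lies in $(0,w_{\max}]$ and has denominator dividing $Q^r$.
\end{proof}

\noindent\textbf{Remark (arbitrary distributions).}
The guarantee used finite supports only in~\eqref{eq:cand}. In general, fix
$\delta\in(0,1)$ and let $\eta=\delta w_{\max}/n$. For each pair $a$ and each
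positive multiple $y\le w_a(0)$ of $\eta$, take as a candidate deadline the
largest $d\in[0,1]$ with $w_a(d)\ge y$. It exists because $w_a$ is
left-continuous, and there are at most $n/\delta$ candidates per pair. Rounding
$w_a(t)$ down to a multiple of $\eta$ proves~\eqref{eq:cover} with an extra
$\eta$ on the right. Lemma~\ref{lem:opt} then gains a term
$n\eta\le\delta\cdot\adapt$, so the ratios in Theorems~\ref{thm:skip}
and~\ref{thm:stop} grow by a factor of only $1/(1-\delta)$. The algorithm needs
access to CDFs, quantiles, and truncated means. If sizes are multiples of $1/T$,
a quantile costs $O(\log T)$ CDF queries. In particular, continuous
distributions do not require the extra capacity used
in~\cite[Appendix~B.2]{BBC}.

\subsection{\texorpdfstring{$O(\sqrt\alpha)$}{O(sqrt(alpha))} Stopping-Adaptive
Policy}\label{sec:stop}

\begin{theorem}\label{thm:stop}
Let $K=\lceil\sqrt{2+\alpha}\,\rceil$. A deterministic polynomial-time algorithm
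computes a stopping-adaptive policy with expected utility at least
$\adapt/(9K)$.
\end{theorem}

Without skipping, a pair may start after its deadline. We choose $\theta$ so that
this loses at most $K$ times its credit, which is the amount that
Lemma~\ref{lem:pay} sets aside.

\begin{proof}
Run \textsc{Sweep}$(K,\theta)$ with $\theta=2Kw_{\max}$. Attempt the listed pairs
in order until the load exceeds $1/2$, so that $A_r=\ind[L_r\le1/2]$. For
$a=a_r$ we have
\begin{align*}
 w_a(0)-w_a(\tfrac12)
 &=\bigl(w_a(0)+p_a\bigr)\Pr[s_a>\tfrac12\mid s_a\le1]\\
 &\le(1+\alpha)\,w_{\max}\Pr[s_a>\tfrac12]
 \le2K^2w_{\max}\,\mu_a(1)=K\theta\mu_a(1)\le Kg_r,
\end{align*}
where the last step is the test that the record passed. So an attempted pair has
$w_{a_r}(L_r)\ge w_{a_r}(d_r)-Kg_r\ind[L_r>d_r]$. By Lemma~\ref{lem:pay}, the
expected utility is at least
\[
 \sum_rg_r\,\E\bigl[A_r+K\phi(L_r,d_r)-KA_r\ind[L_r>d_r]\bigr].
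\]
The expression in brackets is always at least $1$. If $A_r=1$, this follows from
$\phi(L_r,d_r)\ge\ind[L_r>d_r]$. If $A_r=0$, it follows from
$\phi(L_r,d_r)\ge1/2$ and $K\ge2$. The policy therefore earns at least $G$.

Return this policy if $G\ge w_{\max}$, and the best single pair otherwise. By
Lemma~\ref{lem:opt},
\[
 \adapt\le(4K+2)G+4Kw_{\max}\le9K\max\{G,w_{\max}\}.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$O(\alpha)$}{O(alpha)} Batch Policy}

\begin{theorem}\label{thm:batch}
A deterministic polynomial-time algorithm computes a batch policy with expected
utility at least $\adapt/(14(1+\alpha))$.
\end{theorem}

A batch has no deadlines, so one price for capacity suffices. As in~\cite{BBC},
the algorithm uses the distributions only through $w_a:=w_a(0)$ and
$\mu_a:=\mu_a(1)$.

\begin{proof}
Let $f(\theta)=\sum_i\max_j(w_{(i,j)}-\theta\mu_{(i,j)})^+$. This function is
continuous, non-increasing, and piecewise linear with at most $nm$ breakpoints,
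and $f(0)>0$. So we can compute $\theta>0$ with $f(\theta)=\theta$. The expected
utility of an attempt of $a=(i,j)$ is at most $\theta\mu_a$ plus the $i$th term
of $f(\theta)$. By Lemma~\ref{lem:budget}, $\adapt\le3\theta$. Put
$u=\theta/(3(1+\alpha))$. It suffices to earn $2u/3$, and if $w_{\max}\ge u$ a
single pair does so.

Otherwise, take one maximizing pair from each positive term of $f(\theta)$.
These pairs satisfy $\mu_a\le w_a/\theta$ and $\sum w_a\ge\theta\ge u$. Add them
to a batch $S$ until $W:=\sum_{a\in S}w_a$ reaches $u$; then $u\le W\le2u$. By
subadditivity of $\phi$, the batch overflows with probability
$\rho\le\sum_{a\in S}\mu_a\le W/\theta$. Since $v_a\ge w_a+p_a$ and
$p_a\le\alpha w_a$, it earns
\[
 (1-\rho)\sum_{a\in S}v_a-\sum_{a\in S}p_a
 \ge W-\rho(1+\alpha)W\ge W-\frac{W^2}{3u}\ge\frac{2u}3.\qedhere
\]
\end{proof}

Attempting the pairs of a batch one at a time can only increase the utility, so
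the same bound holds for non-adaptive policies.

\section{Conclusion}

Together, these bounds recover the hierarchy of~\cite{BBC}. As $\alpha$ grows,
the worst-case gap to full adaptivity is $\Theta(\alpha)$ for batch and
non-adaptive policies, $\Theta(\sqrt\alpha)$ with stopping, and at most $6$ with
skipping. The proof of the last bound uses only~\eqref{eq:cand} and the
monotonicity of $w_a$, so it also applies when an item's non-negative value is
correlated with its size. We do not know the best possible constant for
skipping.

\begin{thebibliography}{99}

\bibitem{BBC} Z.~Barak, A.~Berlin, I.~R.~Cohen, A.~Eden, O.~Porat, and
I.~Talgam-Cohen. Pandora's Knapsack via simple policies. arXiv:2509.05956.

\bibitem{BT} Z.~Barak and I.~Talgam-Cohen. Stochastic knapsack: Semi-adaptivity
gaps and improved approximation. arXiv:2602.24042, 2026.

\bibitem{BBFNS} A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor, and B.~Schieber.
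A unified approach to approximating resource allocation and scheduling.
\emph{Journal of the ACM}, 48(5), 2001.

\bibitem{BGNS} A.~Bar-Noy, S.~Guha, J.~Naor, and B.~Schieber. Approximating the
throughput of multiple machines in real-time scheduling. \emph{SIAM Journal on
Computing}, 31(2), 2001.

\bibitem{BD} P.~Berman and B.~DasGupta. Multi-phase algorithms for throughput
maximization for real-time scheduling. \emph{Journal of Combinatorial
Optimization}, 4(3), 2000.

\bibitem{DGV} B.~C.~Dean, M.~X.~Goemans, and J.~Vondr\'ak. Approximating the
stochastic knapsack problem: The benefit of adaptivity. \emph{Mathematics of
Operations Research}, 33(4), 2008.

\bibitem{FKMSZ} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang. On
graph problems in a semi-streaming model. \emph{Theoretical Computer Science},
348, 2005.

\bibitem{GKMR} A.~Gupta, R.~Krishnaswamy, M.~Molinaro, and R.~Ravi.
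Approximation algorithms for correlated knapsacks and non-martingale bandits.
In \emph{FOCS}, 2011. arXiv:1102.3749.

\bibitem{Ma} W.~Ma. Improvements and generalizations of stochastic knapsack and
multi-armed bandit approximation algorithms. In \emph{SODA}, 2014.
arXiv:1306.1149.

\bibitem{PS} A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for
maximum weight matching in the semi-streaming model. In \emph{SODA}, 2017.

\bibitem{SC} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for
independent nonnegative random variables. \emph{Annals of Probability}, 12(4),
1984.

\end{thebibliography}
\end{document}
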